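\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\SN}{\mathbb S^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\varrho}
\newcommand{\data}{\texttt{data}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,dx}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{Partial regularity for sphere-valued double phase problems:\\
the optimal gap and non-minimizing solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend in two directions the partial regularity theorem of De Filippis and Mingione for double phase energies of maps from $\Omega\subset\R^n$ into $\SN$. First, the bound $q<p+\alpha$ is replaced by $(n-1-p)q\le (n-1)(p+\alpha)$, equality included. This is the exact range: outside it there are minimizers whose singular set has positive measure. Second, when $q<N-1$, minimality can be replaced by minimality under uniformly small perturbations or, if $p\ge2$, by stability alone. No stationarity is assumed. For $N-1<q<N\le n$ such solutions can be discontinuous everywhere.
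\end{abstract}

\tableofcontents

\section{Introduction}
This paper is about maps into the unit sphere $\SN\subset\R^N$ that minimize, or are merely stable critical points of, variational integrals
\begin{equation}\label{genF}
\mathcal F(w,\Omega):=\int_\Omega F(x,w,Dw)\dx
\end{equation}
behaving like Zhikov's double phase energy \cite{Z}
\begin{equation}\label{model}
\mathcal P(w,\Omega):=\int_\Omega\big(|Dw|^p+a(x)|Dw|^q\big)\dx,\qquad 1<p<q,\quad 0\le a\in C^{0,\alpha}(\Omega).
\end{equation}
Throughout, $\Omega\subset\R^n$ is bounded and open, $n,N\ge2$ and $\alpha\in(0,1]$.

For $a\equiv0$ this is the $p$-energy. Its constrained minimizers have H\"older continuous gradient outside a small closed set, by the work of Schoen \& Uhlenbeck \cite{SU}, Hardt \& Lin \cite{HL}, Luckhaus \cite{Lu} and Fuchs \cite{Fu}. The Euler-Lagrange system alone does not suffice, as Rivi\`ere \cite{Ri} constructed weakly harmonic maps that are nowhere continuous. Partial regularity is restored by stationarity, which provides a monotonicity formula \cite{Ev,Be}. Hong \cite{Ho} obtained it for stable $p$-harmonic maps into $\SN$ when $N-1>2p-1$.

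When $a$ is allowed to vanish somewhere, the size of $q-p$ matters. Bounded scalar minimizers are regular if $q\le p+\alpha$ \cite{CM,BCM}, while for larger gaps one meets the Lavrentiev phenomenon and discontinuous minimizers \cite{ELM,FMM,BDS}. We refer to \cite{HO} for the case $p>n$, to \cite{ADP} for the Lavrentiev phenomenon among manifold-valued maps, and to \cite{JO} for unconstrained partial regularity. For sphere-valued minimizers, De Filippis \& Mingione \cite[Theorem 1]{DM} proved partial regularity under the conditions
\begin{equation}\label{old}
q<p+\alpha,\qquad q<N .
\end{equation}
F.~De Filippis, Nastasi \& Pacchiano Camacho \cite{DNP} have since treated obstacles and sufficiently connected targets, again for minimizers and for $q<p+\alpha$.

The singular sets in the double phase counterexamples just quoted are negligible, so these examples do not show that the first bound in \eqref{old} is needed for \emph{partial} regularity. We find the exact bound. It is much larger, and it imposes nothing when $p\ge n-1$. We also show that minimality can be relaxed to stability at the price of one unit in the second bound.

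\subsection{Partial regularity}
For $z\in\R^{N\times n}$, or for a number $z\ge0$, and for a ball $B\subset\Omega$, we write
\[
H(x,z):=|z|^p+a(x)|z|^q,\qquad H_B^-(z):=|z|^p+\big(\inf\nolimits_Ba\big)|z|^q .
\]
Our assumptions on $F$ are those of \cite{DM}. It is a Carath\'eodory function, of class $C^1$ in $z$ and $C^2$ for $z\ne0$, with
\begin{equation}\label{assF}
\begin{cases}
\nu H(x,z)\le F(x,v,z)\le LH(x,z)\\
|\partial F(x,v,z)||z|+|\partial^2F(x,v,z)||z|^2\le LH(x,z)\\
\nu(|z|^{p-2}+a(x)|z|^{q-2})|\xi|^2\le\langle\partial^2F(x,v,z)\xi,\xi\rangle\\
|\partial F(x_1,v,z)-\partial F(x_2,v,z)||z|\le L\omega(|x_1-x_2|)[H(x_1,z)+H(x_2,z)]\\
\hspace{6.2cm}+L|a(x_1)-a(x_2)||z|^q\\
|F(x,v_1,z)-F(x,v_2,z)|\le L\omega(|v_1-v_2|)H(x,z).
\end{cases}
\end{equation}
Here $\partial$ is the derivative in $z$, $0<\nu\le1\le L$, and $\omega(t)=\min\{t^\beta,1\}$ with $\beta\in(0,1]$. Moreover, for some $\beta_1\in(0,1]$,
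\begin{equation}\label{assF2}
\begin{cases}
F(x,v,z)=\tilde F(x,v,|z|),\quad\text{with $\tilde F(x,v,\cdot)$ non-decreasing,}\\[2pt]
\displaystyle|\tilde F''(x,v,t_2)-\tilde F''(x,v,t_1)|\le \frac{LH(x,t_1)}{t_1^2}\Big(\frac{|t_2-t_1|}{t_1}\Big)^{\beta_1}\quad\text{if }2|t_2-t_1|<t_1 .
\end{cases}
\end{equation}
For non-minimizing solutions only, we also assume that for some $\kappa_0>0$
\begin{equation}\label{struct}
F\text{ does not depend on }v,\qquad t\tilde F''(x,t)\le(N-2-\kappa_0)\tilde F'(x,t)\quad\text{for all }t>0 .
\end{equation}
The model \eqref{model} satisfies \eqref{struct} whenever $q<N-1$. We denote by $\mathcal T$ the class of bounded, scalar or vector-valued, $\varphi\in W^{1,1}(\Omega)$ with compact support and $H(\cdot,D\varphi)\in L^1(\Omega)$.

\begin{definition}
Let $u\in W^{1,1}_\loc(\Omega,\SN)$ with $H(\cdot,Du)\in L^1_\loc(\Omega)$.
\begin{itemize}
\item $u$ is a \emph{local minimizer} if $\mathcal F(u,\supp(u-w))\le\mathcal F(w,\supp(u-w))$ for every sphere-valued $w$ with $u-w\in\mathcal T$.
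\item $u$ is an \emph{$L^\infty$-local minimizer} if, for some $d_0>0$, the same inequality holds for those $w$ that also satisfy $\|u-w\|_{L^\infty}\le d_0$.
\item Let $p\ge2$, and let $F$ be independent of $v$ and $C^2$ in $z$. Put $A:=\tilde F'(x,|Du|)/|Du|$. Then $u$ is a \emph{stable solution} if
\begin{equation}\label{EL}
\int_\Omega A\,Du\cdot D\varphi\dx=\int_\Omega A|Du|^2\,u\cdot\varphi\dx\qquad\text{for all }\varphi\in\mathcal T,
\end{equation}
and if, for all $\varphi\in\mathcal T$ with $\varphi\cdot u=0$,
\begin{equation}\label{stab}
\int_\Omega\mathcal Q(\varphi)\dx\ge0,\qquad \mathcal Q(\varphi):=\langle\partial^2F(x,Du)D\varphi,D\varphi\rangle-A|Du|^2|\varphi|^2 .
\end{equation}
\end{itemize}
\end{definition}
Conditions \eqref{EL} and \eqref{stab} say that the energy of $(u+t\varphi)/|u+t\varphi|$ has zero first derivative and non-negative second derivative at $t=0$. Variations of the domain play no role.

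The regular set $\Omega_u$ is the largest open set on which $u$ is $C^1$, and $\Sigma_u:=\Omega\setminus\Omega_u$. Our bound on the exponents is
\begin{equation}\label{gap}
(n-1-p)\,q\le(n-1)(p+\alpha).
\end{equation}
We associate with it the numbers
\begin{equation}\label{sb}
s:=\min\Big\{q,\frac{p(n-1+\alpha)}{(n-1-p)_+}\Big\}>p,\qquad b_0:=1-\frac{(q-p-\alpha)_+}{s-p},
\end{equation}
so that $s=q$ if $p\ge n-1$. Condition \eqref{gap} is equivalent to $q\le s+\alpha$, that is, to $b_0\ge0$, and the equality cases correspond. For $d\le0$, the statement $\mathcal H^d(E)=0$ will mean that $E$ is empty.

\begin{theorem}\label{main}
Assume \eqref{assF}, \eqref{assF2} and \eqref{gap}, and suppose that one of the following holds:
\begin{itemize}
\item[\rm(M)] $u$ is a local minimizer and $q<N$;
\item[\rm(L)] $u$ is an $L^\infty$-local minimizer and \eqref{struct} holds;
\item[\rm(S)] $u$ is a stable solution and \eqref{struct} holds.
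\end{itemize}
Then there is $\beta_0\equiv\beta_0(\data)>0$ such that
\begin{equation}\label{assertion}
Du\in C^{0,\beta_0}_\loc(\Omega_u,\R^{N\times n})\qquad\text{and}\qquad|\Sigma_u|=0 .
\end{equation}
If the inequality in \eqref{gap} is strict, then $\mathcal H^{n-pb_0}(\Sigma_u)=0$, and there is $\eps\equiv\eps(\data)>0$ such that $x_0\in\Omega_u$ if and only if
\begin{equation}\label{epsreg}
\fint_{B_r(x_0)}H(x,Du)\dx<H^-_{B_r(x_0)}\big(\eps r^{-b_0}\big)
\end{equation}
for some ball $B_r(x_0)\Subset\Omega$ with $r\le1$. When $p>n-1$, all of this holds for local minimizers without the condition $q<N$.

Finally, if $q\le p+\alpha$, then $b_0=1$, and in the cases {\rm(M)}, {\rm(L)}, {\rm(S)} there is $\delta_g\equiv\delta_g(\data)>0$ such that $H(\cdot,Du)\in L^{1+\delta_g}_\loc(\Omega)$ and $\mathcal H^{n-p-p\delta_g}(\Sigma_u)=0$.
\end{theorem}
Here $\data$ stands for $n,N,p,q,\alpha,[a]_{0,\alpha},\nu,L,\beta,\beta_1$, together with $\kappa_0$ and $d_0$ when they occur. Case (M) with $q<p+\alpha$ is the theorem of \cite{DM}. We do not assume the absence of the Lavrentiev phenomenon.

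\begin{remark}
Taking $a\equiv0$ and $q=p+\alpha$, we find that stable weakly $p$-harmonic maps into $\mathbb S^k$, $p\ge2$, are partially regular whenever $k>p$. The condition in \cite{Ho} is $k>2p-1$.
\end{remark}

\begin{remark}
Assertion \eqref{assertion} persists if stability in (S) is weakened to finite Morse index. Indeed, negative directions with disjoint supports are orthogonal for the second variation. Hence all points but finitely many have a neighbourhood in which $u$ is stable.
\end{remark}

\subsection{Large singular sets}
The next two results show that neither \eqref{gap} nor the number $N-1$ in the condition $q<N-1$ can be improved.

\begin{theorem}\label{ce1}
Let $(n-1-p)q>(n-1)(p+\alpha)$, $N\ge2$, $\Omega=(0,1)^n$ and $\eps>0$. There are a coefficient $0\le a\in C^{0,\alpha}(\Omega)$ and a local minimizer $u\colon\Omega\to\SN$ of $\mathcal P$ such that every open set on which $u$ is continuous has measure less than $\eps$.
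\end{theorem}
Thus, for $q<N$, all local minimizers of all admissible functionals are partially regular \emph{if and only if} \eqref{gap} holds.

\begin{theorem}\label{ce2}
Let $N-1<q<N\le n$, $1<p<q$ and $a\equiv1$. There are a domain $\Omega\subset\R^n$ and an $L^\infty$-local minimizer $u\colon\Omega\to\SN$ of $\mathcal P$ whose essential oscillation on every ball is at least one. If $p\ge2$, then $u$ is a stable solution.
\end{theorem}
Three cases are not decided here: non-minimizing solutions with $q=N-1$, stability in the range $p<2$, and minimizers with $q\ge N$ and $p\le n-1$ under \eqref{gap}.

\subsection{Overview of the paper}
Section \ref{secnot} contains the notation. In Section \ref{secbasic} we reduce the cases (M), (L), (S) to two common properties, a weighted Caccioppoli inequality and an approximate Euler-Lagrange system. For minimizers we use the projection argument of \cite{HL,HKL}, as in \cite{DM}. In the other cases we use the conformal vector fields of the sphere \cite{SU2}, corrected by rotations so that they vanish at a given point. Fields of this form were used by Li \cite{Li} for stable harmonic cones. For partial regularity of strong local minimizers without constraints, see \cite{KT}. Section \ref{secharm} gives a variant of the harmonic approximation lemmas in \cite{DSV2,BCM,DM}.

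Theorem \ref{main} is proved in Section \ref{secproof}. When $q>p+\alpha$, the reverse H\"older inequality on which \cite{DM} rests is not available at the outset. We replace it by a Sobolev inequality on spheres, combined with cut-off functions that vary only on well chosen spheres. Such cut-off functions go back to Fonseca \& Mal\'y \cite{FM} and Bella \& Sch\"affner \cite{BS}. The equality case in \eqref{gap} is reached by inserting a small power of the oscillation of $u$ in the quantity that we iterate. Theorems \ref{ce1} and \ref{ce2} are proved in Section \ref{secce}. The first uses a network of thin fibres, in the spirit of high-contrast homogenization \cite{BB}. The second uses dipoles and minimization with prescribed singularities \cite{BCL}.

\section{Notation}\label{secnot}
The letter $c$ denotes a constant depending on $\data$. Further dependences are displayed, as in $c(\tau)$. Balls $B_r$ appearing together are concentric unless otherwise stated, and $(u)_B:=\fint_Bu\dx$. We freely use that $k^pH(x,t)\le H(x,kt)\le k^qH(x,t)$ for $k\ge1$, and that $H_B^-\le H^-_{B'}$ if $B'\subset B$. If $x\in B=B_r$, then
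\begin{equation}\label{freeze}
H(x,t)\le\big(1+2[a]_{0,\alpha}r^\alpha t^{q-p}\big)H_B^-(t).
\end{equation}
For each ball $B\Subset\Omega$ we fix a minimum point $x_B\in\overline B$ of $a$, and a point $y_B\in\SN$ nearest to $(u)_B$. Since $|u|=1$,
\begin{equation}\label{yB}
|u-y_B|\le2|u-(u)_B|\ \text{ a.e.},\qquad |y_B-\xi|\le5\fint_B|u-\xi|\dx\quad\text{for all }\xi\in\R^N .
\end{equation}
By the inequalities of Jensen and Poincar\'e, for $B=B_r$,
\begin{equation}\label{jensen}
\fint_BH(x,Du)\dx\le H_B^-(\lambda)\quad\Longrightarrow\quad\fint_B|Du|\dx\le\lambda,\quad\fint_B|u-y_B|\dx\le c\lambda r .
\end{equation}
If $F$ does not depend on $v$, then $\nu H(x,Du)\le A|Du|^2\le LH(x,Du)$ and, where $Du\ne0$,
\begin{equation}\label{hess}
\langle\partial^2F(x,Du)\xi,\xi\rangle=A|\xi|^2+\big(\tilde F''(x,|Du|)-A\big)\frac{(Du\cdot\xi)^2}{|Du|^2}.
\end{equation}
Products such as $A\,Du$ are set to zero where $Du=0$. Differentiation under the integral sign shows that \eqref{EL} also holds in case (L).

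\section{Basic material}\label{secbasic}
From now until Step 5 of Section \ref{secproof}, $u$ is as in (M), (L) or (S).

\subsection{Caccioppoli inequalities and higher integrability}
\begin{lemma}[Hole filling]\label{hole}
Let $y\in\SN$ and $\zeta\in\mathcal T$ with $0\le\zeta\le1$. Then
\[
\int_{\{\zeta>0\}}H(x,Du)\dx\le cR,\qquad R:=\int_{\{0<\zeta<1\}}\big[H(x,Du)+H(x,|u-y||D\zeta|)\big]\dx .
\]
\end{lemma}
\begin{proof}
\emph{Case} (M). Put $v:=u+\zeta(y-u)$. Since $Dv=0$ a.e.\ on $\{\zeta=1\}$, we have $\int_{\{\zeta>0\}}H(x,Dv)\dx\le cR$. For $|\xi|<1/2$, let $P_\xi\colon\R^N\setminus\{\xi\}\to\SN$ be the retraction along the half-lines issuing from $\xi$. For a.e.\ $\xi$ the map $P_\xi\circ v$ is weakly differentiable, with $|D(P_\xi\circ v)|\le c|Dv|/|v-\xi|$. As $p<q<N$, integration in $\xi$ and Fubini's theorem yield one $\xi$ for which $w:=P_\xi\circ v$ satisfies $\int_{\{\zeta>0\}}H(x,Dw)\dx\le cR$. On $\{\zeta=0\}$ we have $w=u$ and $Dw=Du$ a.e. Minimality and \eqref{assF}$_1$ give the claim.

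\emph{Cases} (S) \emph{and} (L). It suffices to bound the integral over $\{\zeta=1\}$. With $e_1,\dots,e_N$ the standard basis of $\R^N$, set
\[
\psi:=1-y\cdot u=\tfrac12|u-y|^2,\qquad X_j:=\psi e_j-u^j(u-y).
\]
Then $X_j\cdot u=0$, $|X_j|\le2|u-y|$, and $D_iX_j=D_i\psi\,e_j-D_iu^j(u-y)-u^jD_iu$. From $u\cdot D_iu=0$, $(u-y)\cdot u=\psi$ and $(u-y)\cdot D_iu=D_i\psi$ we obtain
\begin{gather*}
\sum_j|X_j|^2=(N-2)\psi^2+2\psi,\qquad Du\cdot DX_j=-u^j|Du|^2,\\
\sum_j|DX_j|^2=(N-2)|D\psi|^2+(1+2\psi)|Du|^2 .
\end{gather*}
Let $Z:=A\big[|D\psi|^2+(1-\psi^2)|Du|^2\big]$. By \eqref{hess} and \eqref{struct},
\begin{equation}\label{trace}
\sum_j\mathcal Q(X_j)=(N-2)Z+\big(\tilde F''-(N-2)A\big)|Du|^2\le(N-2)Z-\kappa_0\nu H(x,Du),
\end{equation}
all terms being zero where $Du=0$. Testing \eqref{EL} with $\varphi=\zeta(1+\psi)y$ gives
\[
\int_\Omega\zeta Z\dx=-\int_\Omega A(1+\psi)D\psi\cdot D\zeta\dx .
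\]
We have $|D\psi|\le|u-y||Du|$ and $|Z|\le cH(x,Du)$, so Young's inequality yields $|\int_{\{\zeta=1\}}Z\dx|\le cR$. Therefore
\begin{equation}\label{gain}
\int_{\{\zeta=1\}}\sum_j\mathcal Q(X_j)\dx\le cR-\kappa_0\nu\int_{\{\zeta=1\}}H(x,Du)\dx .
\end{equation}
Note also that $|D(\zeta X_j)|\le c(|Du|+|u-y||D\zeta|)$.

In case (S) we have $p\ge2$, so Young's inequality bounds the integral of $|\mathcal Q(\zeta X_j)|$ over $\{0<\zeta<1\}$ by $cR$. By \eqref{stab} with $\varphi=\zeta X_j$, the left-hand side of \eqref{gain} is at least $-cR$, and the claim follows.

In case (L), let $w_{j,t}:=(u+t\zeta X_j)/|u+t\zeta X_j|$ for $|t|\le\min\{1,d_0/4\}$. These maps are admissible competitors, and their energy on $\{0<\zeta<1\}$ is at most $cR$. On $\{\zeta=1\}$ they are obtained by composing $u$ with a smooth family of self-maps of the sphere, equal to the identity for $t=0$. Hence $|Dw_{j,t}|=\ell(t)|Du|$ at a.e.\ point of this set, where $\ell(0)=1$ and the first three derivatives of $\ell$ are bounded by $c$ for $|t|\le1/c$. Moreover,
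\[
|Dw_{j,t}|^2=|Du|^2+2t\,Du\cdot DX_j+t^2\big(|DX_j|^2-|X_j|^2|Du|^2\big)+O(t^3).
\]
Thus $f(t):=F(x,Dw_{j,t})$ satisfies $f''(0)=\mathcal Q(X_j)$. By \eqref{assF}$_2$ and \eqref{assF2} it also satisfies $|f''(t)-f''(0)|\le c|t|^{\beta_1}H(x,Du)$ for small $t$. Adding the minimality inequalities for the maps $w_{j,\pm t}$, we get
\[
0\le t^2\int_{\{\zeta=1\}}\Big[\sum_j\mathcal Q(X_j)+c|t|^{\beta_1}H(x,Du)\Big]\dx+cR .
\]
We conclude by inserting \eqref{gain} and fixing $t\equiv t(\data)>0$ small.
\end{proof}

\begin{lemma}[Weighted Caccioppoli inequality]\label{cacc}
There is $\gamma_0\equiv\gamma_0(\data)\in(0,1]$ with the following property. Let $\gamma\in[0,\gamma_0]$, $k>0$, $y\in\SN$ and $W:=(1+|u-y|/k)^\gamma$. Then, for every Lipschitz function $\eta\colon\Omega\to[0,1]$ with compact support,
\[
\int_\Omega\eta^qWH(x,Du)\dx\le c\int_\Omega WH(x,|u-y||D\eta|)\dx .
\]
\end{lemma}
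\begin{proof}
Let $V:=\eta^qW$ and $\theta\in(0,1]$. For $t>0$ we apply Lemma \ref{hole} to $\zeta=\min\{1,(V-t)_+/(\theta t)\}$ and find
\[
\int_{\{V>t\}}H(x,Du)\dx\le c\int_{\{t<V<(1+\theta)t\}}\Big[H(x,Du)+H\Big(x,\frac{2|u-y||DV|}{\theta V}\Big)\Big]\dx .
\]
Integration in $t$ produces the weight $V$ on the left and a weight at most $\theta V$ on the right. For $\theta\equiv\theta(\data)$ small, the first term on the right is absorbed. For the second we use
\[
\frac{|u-y||DV|}{V}\le q\frac{|u-y||D\eta|}{\eta}+\gamma|Du|\qquad\text{and}\qquad\eta^qH(x,t/\eta)\le H(x,t).
\]
This leaves the desired right-hand side plus $c\gamma^p\int VH(x,Du)\dx$, which is absorbed if $\gamma_0$ is small.
\end{proof}

\begin{lemma}[Higher integrability]\label{gehring}
There is $\delta_g\equiv\delta_g(\data)>0$ with the following property. Let $B_{2r}\Subset\Omega$, and assume that
\begin{equation}\label{osc}
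\rr^{p+\alpha-q}\Big(\tfrac12\osc_{B_\rr}u\Big)^{q-p}\le1
\end{equation}
for every ball $B_\rr\subset B_{2r}$, concentric or not. Then
\[
\Big(\fint_{B_r}H(x,Du)^{1+\delta_g}\dx\Big)^{1/(1+\delta_g)}\le c\fint_{B_{2r}}H(x,Du)\dx .
\]
\end{lemma}
\begin{proof}
Let $B=B_\rr\subset B_{2r}$ and $d:=\max\{1/p,n/(n+1)\}<1$. We use Lemma \ref{cacc} with $\gamma=0$, $y=y_B$ and a radially decreasing cut-off function. Then we apply \eqref{yB}, \eqref{freeze}, \eqref{osc}, and the Sobolev-Poincar\'e inequality for each of the two powers in $H_B^-$. This gives
\[
\fint_{B_{\rr/2}}H(x,Du)\dx\le c\fint_BH_B^-\Big(\frac{|u-(u)_B|}{\rr}\Big)\dx\le c\Big(\fint_BH(x,Du)^d\dx\Big)^{1/d}.
\]
The claim follows from Gehring's lemma \cite[Chapter 6]{G}.
\end{proof}

\subsection{An approximate Euler-Lagrange system}
For a ball $B\Subset\Omega$ we define the frozen integrand $G_B(z):=F(x_B,y_B,z)$.

\begin{lemma}\label{almost}
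Let $B=B_r\Subset\Omega$, $\lambda>0$ and $\eps\in(0,1/2]$ satisfy
\begin{equation}\label{hyp}
\fint_BH(x,Du)\dx\le H_B^-(\lambda),\qquad r+\lambda r+r^\alpha\lambda^{q-p}\le\eps .
\end{equation}
Then, for some $\kappa\equiv\kappa(\data)>0$ and all $\varphi\in W_0^{1,\infty}(B,\R^N)$,
\[
\Big|\fint_B\partial G_B(Du)\cdot D\varphi\dx\Big|\le c\,\eps^\kappa\,\frac{H_B^-(\lambda)}{\lambda}\,\|D\varphi\|_{L^\infty}.
\]
\end{lemma}
\begin{proof}
We may assume that $\|D\varphi\|_{L^\infty}=\lambda$, so that $|\varphi|\le\eps$. By \eqref{freeze} and \eqref{hyp} we have $H(x,\lambda)\le cH_B^-(\lambda)$ in $B$, and the function $\bar H:=H(x,|Du|+\lambda)$ has mean value at most $cH_B^-(\lambda)$. We first show that, for some $\kappa>0$,
\begin{equation}\label{first}
\Big|\fint_B\partial F(x,u,Du)\cdot D\varphi\dx\Big|\le c\eps^\kappa H_B^-(\lambda).
\end{equation}
In cases (L) and (S) this follows from \eqref{EL}. In case (M), let $u_t:=(u+t\varphi)/|u+t\varphi|$ for $|t|\le1$. Then $|u_t-u|\le2\eps$ and $|Du_t|\le(1+2\eps)|Du+tD\varphi|$. By \eqref{assF}$_{2,5}$ and the monotonicity of $\tilde F$,
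\begin{align*}
F(x,u_t,Du_t)&\le F(x,u,Du+tD\varphi)+c\eps^\beta\bar H\\
&\le F(x,u,Du)+t\,\partial F(x,u,Du)\cdot D\varphi+c\big(|t|^{\min\{p,2\}}+\eps^\beta\big)\bar H .
\end{align*}
Minimality, with $t=\pm\eps^{\beta/2}$, gives \eqref{first}.

It remains to freeze the coefficients. Let $g(t):=\tilde F(x,v_1,t)-\tilde F(x,v_2,t)$ and $\theta:=\omega(|v_1-v_2|)^{1/2}$. Taylor's formula on $[t,(1+\theta)t]$ and \eqref{assF}$_{2,5}$ give $t|g'(t)|\le c\theta H(x,t)$. Together with \eqref{assF}$_4$, this shows that $\Delta:=|\partial F(x,u,Du)-\partial G_B(Du)|$ satisfies
\[
\Delta\le c\big(|u-y_B|^{\beta/2}+r^\beta\big)\frac{H(x,Du)}{|Du|}+cr^\alpha|Du|^{q-1}.
\]
Given $M\ge1$, we use this bound where $|Du|\le M\lambda$. Elsewhere we use $\lambda\Delta\le cH(x,Du)/M$, which follows from \eqref{assF}$_2$. By \eqref{jensen} and \eqref{hyp},
\[
\lambda\fint_B\Delta\dx\le c\big(M^{q-1}\eps^{\beta/2}+M^{-1}\big)H_B^-(\lambda).
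\]
We choose $M=\eps^{-\beta/(2q)}$ and decrease $\kappa$ accordingly.
\end{proof}

\subsection{A Sobolev inequality on spheres}
The exponent $s$ in \eqref{sb} comes from the next lemma. Integrals over spheres are taken with respect to $\mathcal H^{n-1}$, and $\nabla$ is the tangential gradient.

\begin{lemma}\label{sob}
Let $S=\partial B_t\subset\Omega$, and let $\gamma\in[0,1]$ satisfy $\gamma(s-p)\le p(q-s)$. Let $f\in W^{1,p}(S)$ with $0\le f\le2$. Assume that, for some $k>0$ and $\delta\in(0,1/2]$, the set $E:=\{f>k\}$ satisfies $\mathcal H^{n-1}(E)\le\delta\,\mathcal H^{n-1}(S)$. Then
\[
\fint_S1_{\{f>2k\}}f^\gamma H\Big(x,\frac ft\Big)\le c\,\delta^{\frac1{n-1}}\fint_Sf^\gamma H(x,|\nabla f|)+c\,t^{s+\alpha-q}\Big(\fint_Sf^\gamma|\nabla f|^p\Big)^{s/p}.
\]
\end{lemma}
\begin{proof}
Let $x$ be a Lebesgue point of $f$ with $f(x)>2k$, and put $E_x:=\{f>f(x)/2\}\subset E$. The function $(f-f(x)/2)_+$ vanishes on at least half of $S$. The usual estimate of such a function by the Riesz potential of its gradient gives
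\begin{equation}\label{riesz}
f(x)\le c\int_{E_x}\frac{|\nabla f(x')|}{|x-x'|^{n-2}}\,d\mathcal H^{n-1}(x').
\end{equation}
Let $\mathcal K$ be the integral operator on $E$ with kernel $|x-x'|^{2-n}$. The integral of this kernel over $E$, in either variable, is at most $c\delta^{1/(n-1)}t$. By Schur's test, the same number bounds the norm of $\mathcal K$ on $L^p(E)$ and on $L^q(E)$.

Since $f(x)\le2f$ on $E_x$, \eqref{riesz} implies $f^{1+\gamma/p}\le c\,\mathcal K(f^{\gamma/p}|\nabla f|)$ at $x$. This takes care of the $p$-th power in $H$.

For the $q$-th power, we split $E_x$ into the set where $a(x')\ge a(x)/2$ and its complement, on which $a(x)\le2[a]_{0,\alpha}|x-x'|^\alpha$. If the first set carries at least half of the integral in \eqref{riesz}, then
\[
a^{1/q}f^{1+\gamma/q}\le c\,\mathcal K\big(a^{1/q}f^{\gamma/q}|\nabla f|\big)\quad\text{at }x,
\]
and the contribution of these points is bounded by the first term in the statement. Otherwise
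\[
a(x)^{1/s}f(x)^{1+\gamma/p}\le cI(x),\qquad I(x):=\int_S\frac{f(x')^{\gamma/p}|\nabla f(x')|}{|x-x'|^{n-2-\alpha/s}}\,d\mathcal H^{n-1}(x').
\]
As $f\le2$ and $q+\gamma\ge s(1+\gamma/p)$, we then have $a(x)f(x)^{q+\gamma}\le cI(x)^s$. By \eqref{sb}, the number $\ell:=(n-1)(1/p-1/s)\in(0,n-1)$ satisfies $\ell\le1+\alpha/s$. Hence the kernel of $I$ is at most $ct^{1+\alpha/s-\ell}|x-x'|^{\ell-(n-1)}$, and the Hardy-Littlewood-Sobolev inequality on $S$ yields
\[
\fint_SI^s\le c\,t^{s+\alpha}\Big(\fint_Sf^\gamma|\nabla f|^p\Big)^{s/p}.
\]
Dividing by $t^q$ gives the second term in the statement.
\end{proof}

\section{Harmonic type approximation}\label{secharm}
Let $B=B_r$, $\lambda$ and $\eps$ be as in Lemma \ref{almost}, and write $H_0:=H_B^-$. Let $h$ be the unconstrained minimizer of $\int_BG_B(Dw)\dx$ with the boundary values of $u$. By minimality, $\fint_BH_0(Dh)\dx\le cH_0(\lambda)$. We need two known facts about $h$, whose constants do not depend on the value of $\inf_Ba$.

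The first is the interior theory of Diening, Stroffolini \& Verde \cite[Lemma 5.8 and Theorem 6.4]{DSV}; see \cite[Remarks 7 and 13]{DM} for the present setting. There is $\mu\equiv\mu(\data)\in(0,1)$ such that
\begin{equation}\label{decay}
\sup_{B_{r/2}}|Dh|\le c\lambda,\qquad\fint_{B_t}|Dh-(Dh)_{B_t}|\dx\le c\Big(\frac tr\Big)^\mu\lambda\quad\text{for }t\le r/4 .
\end{equation}
The second is higher integrability up to the boundary \cite[proof of Lemma 8]{DM}. For some $\delta_1\equiv\delta_1(\data)\in(0,\delta_g)$,
\begin{equation}\label{global}
\fint_BH_0(Dh)^{1+\delta_1}\dx\le c\fint_BH_0(Du)^{1+\delta_1}\dx .
\end{equation}

\begin{lemma}\label{harm}
Under \eqref{hyp} we have $\fint_B|Du-Dh|\dx\le\chi(\eps)\lambda$, where the function $\chi$ depends only on $\data$ and $\chi(\eps)\to0$ as $\eps\to0$. If in addition
\begin{equation}\label{hyp2}
\Big(\fint_BH(x,Du)^{1+\delta_g}\dx\Big)^{1/(1+\delta_g)}\le H_0(\lambda),
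\end{equation}
then one can take $\chi(\eps)=c\eps^m$ with $m\equiv m(\data)>0$.
\end{lemma}
\begin{proof}
The function $\Phi(t):=H_0(\lambda t)/H_0(\lambda)$ is a convex combination of $t^p$ and $t^q$. Put $w:=(u-h)/\lambda$ and $U:=(|Du|+|Dh|)/\lambda$, both extended by zero outside $B$, and let $U^*$ be the Hardy-Littlewood maximal function of $U$. The maximal theorem gives $\fint_B\Phi(U^*)\dx\le c$.

For $\Lambda\ge1$ let $E_\Lambda:=B\cap\{U^*>\Lambda\}$. By Lipschitz truncation (\cite{AF}, \cite[Lemma 6]{DM}) there is $w_\Lambda\in W_0^{1,\infty}(B,\R^N)$ with $|Dw_\Lambda|\le c\Lambda$ and $w_\Lambda=w$ a.e.\ in $B\setminus E_\Lambda$. We test both Lemma \ref{almost} and the Euler-Lagrange system of $h$ with $\lambda w_\Lambda$, and subtract. Using \eqref{assF}$_3$ outside $E_\Lambda$ and \eqref{assF}$_2$ on $E_\Lambda$, we obtain
\[
I_\Lambda:=\fint_B1_{B\setminus E_\Lambda}\frac{\Phi(U)}{U^2}|Dw|^2\dx\le c\eps^\kappa\Lambda+cJ_\Lambda,\qquad J_\Lambda:=\Lambda\fint_B1_{E_\Lambda}\frac{\Phi(U^*)}{U^*}\dx .
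\]
Since $\int_1^\infty J_\Lambda\,d\Lambda/\Lambda\le\fint_B\Phi(U^*)\dx\le c$, there is $\Lambda\in[\eps^{-\kappa/4},\eps^{-\kappa/2}]$ with $J_\Lambda\le c/|\log\eps|$. Under \eqref{hyp2}, estimate \eqref{global} and the maximal theorem give $\fint_B\Phi(U^*)^{1+\delta_1}\dx\le c$, and hence also $J_\Lambda\le c\Lambda^{-\delta_1}$.

Now let $t\in(0,1]$. On $E_\Lambda$ we have $|Dw|\le U^*\le\Lambda^{1-p}\Phi(U^*)$. Where $U\le t$ we have $|Dw|\le t$. On the remaining set, $U^2/\Phi(U)\le t^{1-q}U$. The Cauchy-Schwarz inequality therefore gives
\[
\fint_B|Dw|\dx\le c\Lambda^{1-p}+t+c\big(t^{1-q}I_\Lambda\big)^{1/2}.
\]
Optimizing in $t$, we bound the right-hand side by $c\Lambda^{1-p}+cI_\Lambda^{1/(q+1)}$. Both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}
The proof has six steps. The first three give a Morrey type estimate under a smallness condition, and the fourth upgrades it to gradient continuity. In the fifth we verify the smallness condition almost everywhere. The last step removes the bound $q<N$ when $p>n-1$.

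\medskip\noindent\emph{Step 1: The quantity to be iterated.}
If $q<s+\alpha$, we set $\gamma:=0$ and $b:=b_0$. If $q=s+\alpha$, we fix $\gamma\in(0,\gamma_0]$ so small that $\gamma(s-p)\le p\alpha$ and $b:=\gamma/(p+\gamma)\le\alpha/(q-p)$. In both cases $\gamma$ is admissible in Lemmas \ref{cacc} and \ref{sob}, and
\begin{equation}\label{param}
0<b\le1,\qquad b(q-p)\le\alpha,\qquad\big(b(p+\gamma)-\gamma\big)(s-p)\le p(s+\alpha-q).
\end{equation}
We say that $\lambda>0$ \emph{controls} the ball $B=B_r\Subset\Omega$ if
\[
\fint_B\Big(1+\frac{|u-y_B|}{\lambda r}\Big)^\gamma H(x,Du)\dx\le H_B^-(\lambda).
\]
Every larger number then controls $B$ as well. If $\lambda$ controls $B$ and $B'\subset B$ is any ball of radius at least $\tau r$, then \eqref{yB} and \eqref{jensen} show that
\begin{equation}\label{sub}
|y_{B'}-y_B|\le c(\tau)\lambda r,\qquad\text{and consequently}\qquad c(\tau)\lambda\ \text{ controls }B'.
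\end{equation}
Our smallness condition, with $\eps_0\in(0,1)$, is
\begin{equation}\label{small}
r\le\eps_0,\qquad\lambda\le\eps_0r^{-b}.
\end{equation}
By \eqref{param}, it implies
\begin{equation}\label{small2}
r+\lambda r+r^\alpha\lambda^{q-p}\le2\eps_0+\eps_0^{q-p},\qquad r^{s+\alpha-q}\big[(\lambda r)^\gamma\lambda^p\big]^{(s-p)/p}\le\eps_0^{s-p}.
\end{equation}

\medskip\noindent\emph{Step 2: From one scale to the next.}
We claim that there is $K\equiv K(\data)\ge1$ with the following property. For each $\tau\in(0,1/4]$ there is $\eps_0\equiv\eps_0(\data,\tau)$ such that, if $\lambda$ controls $B_r(x_0)$ and \eqref{small} holds, then $K\lambda$ controls $B_{\tau r}(x_0)$.

Write $\rr:=\tau r$, $y:=y_{B_\rr}$, $f:=|u-y|$ and $H_0:=H^-_{B_r}$, and let $h$ be the map of Section \ref{secharm} for the ball $B_r$. Let $\delta\in(0,1)$, to be chosen. If $\eps_0$ is small in terms of $\data$, $\tau$ and $\delta$, then Lemma \ref{harm} and Poincar\'e's inequality give
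\[
\fint_{B_{2\rr}}|u-h|\dx\le\delta\lambda\rr .
\]
By \eqref{decay}, $|h-h(x_0)|\le c\lambda\rr$ in $B_{2\rr}$. Hence $|y-h(x_0)|\le c\lambda\rr$ by \eqref{yB}. Thus $f\le|u-h|+(K_1-1)\lambda\rr$ in $B_{2\rr}$, where $K_1\equiv K_1(\data)\ge1$ does not depend on $\tau$. Set
\[
k:=K_1\lambda\rr,\qquad W:=(1+f/k)^\gamma .
\]
Then $\fint_{B_{2\rr}}W\dx\le2$, and
\begin{equation}\label{three}
\fint_{B_{2\rr}}1_{\{f>k\}}\dx\le\delta,\quad\fint_{B_{2\rr}}WH(x,Du)\dx\le c(\tau)H_0(\lambda),\quad\fint_{B_{2\rr}}W|Du|^p\dx\le c(\tau)\lambda^p .
\end{equation}
The first bound is Chebyshev's inequality. The second holds because $\lambda$ controls $B_r$ and $|y-y_{B_r}|\le c(\tau)\lambda r$. The third follows from the second and from $t^p\le\lambda^p(1+H_0(t)/H_0(\lambda))$.

By Fubini's theorem and Chebyshev's inequality, there is a compact set $T\subset(\rr,2\rr)$ with $|T|\ge\rr/2$ such that the following hold for all $t\in T$:
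\begin{itemize}
\item the restriction of $u$ to $\partial B_t$ is its trace and lies in $W^{1,p}(\partial B_t)$, with $|\nabla f|\le|Du|$;
\item the bounds \eqref{three} hold for the averages over $\partial B_t$, up to a factor $c(n)$.
\end{itemize}
Define
\[
\eta(x):=\frac{|T\cap(|x-x_0|,\infty)|}{|T|}.
\]
Then $\eta=1$ in $B_\rr$, $\eta=0$ outside $B_{2\rr}$, and $|D\eta|\le(2/\rr)1_T(|x-x_0|)$. Lemma \ref{cacc} gives
\begin{equation}\label{key}
\fint_{B_\rr}WH(x,Du)\dx\le c\,\sup_{t\in T}\fint_{\partial B_t}WH(x,f/t).
\end{equation}
Where $f\le2k$, the last integrand is at most $3H(x,2K_1\lambda)\le cH_0(\lambda)$, by \eqref{freeze} and \eqref{small2}. Where $f>2k$ we have $W\le2(f/k)^\gamma$, while $(f/k)^\gamma\le W$ everywhere. For $c(n)\delta\le1/2$, Lemma \ref{sob} and \eqref{small2} therefore yield
\begin{align*}
\fint_{\partial B_t}1_{\{f>2k\}}WH(x,f/t)&\le c(\tau)\delta^{\frac1{n-1}}H_0(\lambda)+c(\tau)\,r^{s+\alpha-q}\big(k^\gamma\lambda^p\big)^{(s-p)/p}\lambda^p\\
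&\le c(\tau)\big(\delta^{\frac1{n-1}}+\eps_0^{s-p}\big)H_0(\lambda).
\end{align*}
We choose first $\delta$ and then $\eps_0$ so that the last expression is at most $H_0(\lambda)$. The left-hand side of \eqref{key} is then at most $c_*H_0(\lambda)$, with $c_*\equiv c_*(\data)$. The claim follows with $K:=\max\{K_1,c_*\}$.

\medskip\noindent\emph{Step 3: A Morrey type estimate.}
With $\mu$ from \eqref{decay} and $m$ from Lemma \ref{harm}, put
\[
\theta:=\frac{m\alpha}{2(n+\mu)},\qquad\sigma:=\frac12\min\{b,\mu\theta\}.
\]
Fix $\tau\in(0,1/4]$ with $K\le\tau^{-\sigma}$. This determines $\eps_0\equiv\eps_0(\data)$. Since $\sigma\le b$, condition \eqref{small} passes from $(r,\lambda)$ to $(\tau r,\tau^{-\sigma}\lambda)$, so Step 2 can be iterated. Using \eqref{sub} for the intermediate radii, we find that, if $\lambda$ controls $B_r$ and \eqref{small} holds, then $c\lambda(r/\rr)^\sigma$ controls $B_\rr$ for every $\rr\le r$.

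Now suppose that
\begin{equation}\label{start}
\eps_1r^{-b}\ \text{ controls }\ B_r(x_0)\Subset\Omega\quad\text{for some }r\le1,
\end{equation}
and put $r':=\eps_0r/2$. By \eqref{sub}, the number $c\eps_1r^{-b}$ controls $B_{r'}(x_1)$ for every $x_1\in B_{r/2}(x_0)$. We fix $\eps_1\equiv\eps_1(\data)$ with $c\eps_1\le\eps_0$. Then \eqref{small} holds on all these balls, and
\begin{equation}\label{morrey}
\fint_{B_\rr(x_1)}H(x,Du)\dx\le H^-_{B_\rr(x_1)}\big(C\rr^{-\sigma}\big)\qquad\text{for }x_1\in B_{r/2}(x_0),\ \rr\le r'.
\end{equation}
Here and in the next step, $C$ may also depend on $r$. By \eqref{jensen} and Morrey's lemma, $u\in C^{0,1-\sigma}(B_{r/4}(x_0))$.

\medskip\noindent\emph{Step 4: H\"older continuity of the gradient.}
We keep assuming \eqref{start}. Since $\sigma(q-p)\le\alpha/2$, the left-hand side of \eqref{osc} is at most $C\rr^{\alpha/2}$ for balls in $B_{r/4}(x_0)$. So Lemma \ref{gehring} applies on all sufficiently small balls centred in $B_{r/8}(x_0)$. Together with \eqref{morrey}, it shows that \eqref{hyp} and \eqref{hyp2} hold on each such ball $B_\rr$, with $\lambda=C\rr^{-\sigma}$ and $\eps=C\rr^{\alpha/2}$. Lemma \ref{harm} and \eqref{decay} give, for $t\le\rr/4$,
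\[
\fint_{B_t}|Du-(Du)_{B_t}|\dx\le C\rr^{-\sigma}\Big[\Big(\frac\rr t\Big)^n\rr^{m\alpha/2}+\Big(\frac t\rr\Big)^\mu\Big].
\]
For $t=\rr^{1+\theta}$ the right-hand side is at most $C\rr^{\mu\theta-\sigma}\le Ct^{\beta_0}$, where $\beta_0:=\mu\theta/(2+2\theta)$. By Campanato's theorem, \eqref{start} implies that $Du$ is $C^{0,\beta_0}$ near $x_0$.

\medskip\noindent\emph{Step 5: The singular set.}
Let $x_0$ be a Lebesgue point of both $u$ and $H(\cdot,Du)$. We show that \eqref{start} holds for small $r$. Put $B:=B_r(x_0)$ and $\lambda:=\eps_1r^{-b}$, so that $H_B^-(\lambda)\ge\lambda^p\to\infty$ as $r\to0$. If $\gamma=0$, this is enough. If $\gamma>0$, then $(\lambda r)^\gamma\lambda^p=\eps_1^{p+\gamma}$ by the choice of $b$. Hence
\[
\frac1{\lambda^p}\fint_B\Big(1+\frac{|u-y_B|}{\lambda r}\Big)^\gamma H(x,Du)\dx\le\frac1{\lambda^p}\fint_BH(x,Du)\dx+\frac1{\eps_1^{p+\gamma}}\fint_B|u-y_B|^\gamma H(x,Du)\dx .
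\]
The first term on the right tends to zero. So does the second, because $|u-y_B|\le2$, $\fint_B|u-y_B|\dx\to0$, and $x_0$ is a Lebesgue point of $H(\cdot,Du)$. Almost every point of $\Omega$, and every point of $\Omega_u$, is such a Lebesgue point. This proves \eqref{assertion}.

Let the inequality in \eqref{gap} be strict, so that $\gamma=0$ and $b=b_0>0$. Then \eqref{epsreg} with $\eps=\eps_1$ implies \eqref{start}. Conversely, \eqref{epsreg} holds for small $r$ at each point of $\Omega_u$. In particular,
\begin{equation}\label{sing}
\Sigma_u\subset\Big\{x_0\in\Omega:\ \limsup_{r\to0}r^{pb_0-n}\int_{B_r(x_0)}H(x,Du)\dx>0\Big\}.
\end{equation}
For $g\in L^1_\loc$ and $d<n$, the set where $\limsup_{r\to0}r^{-d}\int_{B_r}|g|\dx>0$ is $\mathcal H^d$-null \cite[Section 2.4.3]{EG}. Hence $\mathcal H^{n-pb_0}(\Sigma_u)=0$.

If $q\le p+\alpha$, then \eqref{osc} holds for all $\rr\le1$, and Lemma \ref{gehring} gives $H(\cdot,Du)\in L_\loc^{1+\delta_g}(\Omega)$. H\"older's inequality in \eqref{sing} then yields $\mathcal H^{n-p-p\delta_g}(\Sigma_u)=0$.

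\medskip\noindent\emph{Step 6: Minimizers with $p>n-1$ and arbitrary $q$.}
Here $s=q$ and $\gamma=0$. The bound $q<N$ was used only in Lemma \ref{hole}. That lemma holds without it if $\{\zeta>0\}$ is a ball $B'$ and the trace of $u$ on $\partial B'$ satisfies $|u-y|\le1/2$. Indeed, let $P$ be the nearest point projection of $\R^N$ onto $\{|\xi|\le1/2\}$, and put $v:=y+(1-\zeta)P(u-y)$. Then $|v|\ge1/2$. The map equal to $v/|v|$ in $B'$ and to $u$ elsewhere is a competitor, and its energy in $B'$ is at most $cR$.

This form of Lemma \ref{hole} suffices for Steps 2--4. In Step 2, the sets $\{\zeta>0\}$ arising in the proof of Lemma \ref{cacc} are empty or are balls $B_t$ with $t\in T$, because $\eta$ is radially non-increasing and locally constant for radii outside the compact set $T$. On these spheres, Morrey's embedding and \eqref{three} give $f\le k+c(\tau)\lambda r$, which is at most $1/2$ if $\eps_0$ is small. In Step 4, Lemma \ref{gehring} is applied on small balls where $u$ is already continuous, so that $|u-y_B|\le1/2$. The proof is complete.\qed

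\section{Large singular sets}\label{secce}
\subsection{Proof of Theorem \ref{ce1}}
The hypothesis forces $p<n-1$, and it says exactly that there is $\theta>1$ with
\begin{equation}\label{theta}
\theta(n-1-p)>n-1,\qquad\sigma:=q+n-1-\theta(n-1+\alpha)>0 .
\end{equation}
In this proof $c$ depends only on $n,p,q,\alpha,\theta$. Let $r_j:=2^{-j}$ and $\delta_j:=r_j^\theta$. Let $\Gamma_j$ be the union of the lines parallel to the coordinate axes through the points of $r_j\mathbb Z^n$, and put $d_j:=\dist(\cdot,\Gamma_j)$. Then $|\Omega\cap\{d_j<3\delta_j\}|\le c(\delta_j/r_j)^{n-1}$. For $J\in\mathbb N$ and $\Lambda\ge1$, define on $\R^n$
\[
a:=\Lambda\sup_{j\ge J}\,(2\delta_j-d_j)_+^\alpha,\qquad g:=\sup_{j\ge J}\,\min\{1,(3-d_j/\delta_j)_+\}.
\]
We have $[a]_{0,\alpha}\le\Lambda$, and $g=1$ on the open set $\{a>0\}$. By \eqref{theta},
\[
\int_\Omega\big(|g|^p+H(x,Dg)\big)\dx\le c\sum_{j\ge J}\delta_j^{n-1-p}r_j^{1-n}=:\eps_J\to0\qquad\text{as }J\to\infty,
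\]
and $\eps_J$ does not depend on $\Lambda$. We take $J$ so large that $\eps_J\le1$.

Let $\phi$ be the scalar minimizer of $\mathcal P(\cdot,\Omega)$ in $g+W_0^{1,p}(\Omega)$, extended by $g$ outside $\Omega$. Truncation shows that $0\le\phi\le1$. Minimality and Poincar\'e's inequality give
\begin{equation}\label{phi}
\int_\Omega\phi\dx\le c\eps_J^{1/p},\qquad\int_{\R^n}a|D\phi|^q\dx\le1 .
\end{equation}
The map $u:=(\cos\phi,\sin\phi,0,\dots,0)$ is a local minimizer. Indeed, if $w$ is a competitor, the geodesic distance $\phi_w$ from $w$ to $e_1$ equals $\phi$ outside $\supp(u-w)$, and $|D\phi_w|\le|Dw|$. Hence $\mathcal P(u,\Omega)=\mathcal P(\phi,\Omega)\le\mathcal P(\phi_w,\Omega)\le\mathcal P(w,\Omega)$.

By \eqref{phi}, $\phi$ is close to $0$ on most of $\Omega$. We now show that it is close to $1$ on most of the fibres, at every scale. On $U_j:=\{d_j<\delta_j\}$ we have $a\ge\Lambda\delta_j^\alpha$, and $D\phi=0$ a.e.\ in $U_j\setminus\Omega$. By H\"older's inequality and \eqref{phi}, for $j\ge J$,
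\begin{equation}\label{fibre}
r_j^n\delta_j^{1-n}\int_{U_j}|D\phi|\dx\le c\,r_j\big(\Lambda\delta_j^\alpha\big)^{-1/q}\Big(\frac{\delta_j}{r_j}\Big)^{-(n-1)/q}=c\Lambda^{-1/q}r_j^{\sigma/q}.
\end{equation}
For $\xi\in r_j\mathbb Z^n$ let $m_j(\xi):=(\phi)_{B_{\delta_j}(\xi)}$. If $\xi,\xi'$ are adjacent lattice points, integration along segments gives the first of the estimates
\begin{align*}
|m_j(\xi)-m_j(\xi')|&\le c\delta_j^{1-n}\int_{[\xi,\xi']+B_{\delta_j}(0)}|D\phi|\dx,\\
|m_j(\xi)-m_{j+1}(\xi)|&\le c\delta_j^{1-n}\int_{B_{\delta_j}(\xi)}|D\phi|\dx,
\end{align*}
and Poincar\'e's inequality gives the second. The domains of integration lie in $U_j$ and have bounded overlap.

For $x\in\Omega$ put $\xi_j(x):=r_j\lfloor x/r_j\rfloor$, coordinatewise, and $\phi_j(x):=m_j(\xi_j(x))$. The points $\xi_j(x)$ and $\xi_{j+1}(x)$ are joined by at most $n$ edges of the lattice $r_{j+1}\mathbb Z^n$. Summing over the dyadic cubes and using \eqref{fibre} for $j$ and $j+1$, we get
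\[
\int_\Omega|\phi_{j+1}-\phi_j|\dx\le c\Lambda^{-1/q}r_j^{\sigma/q}.
\]
Next, join $\xi_J(x)$ along $\Gamma_J$ to a lattice point $\xi$ with $B_{\delta_J}(\xi)\cap\Omega=\emptyset$. There $m_J(\xi)=1$, so $|\phi_J-1|\le c(J)\Lambda^{-1/q}$. Since $\sigma>0$, it follows that $\int_\Omega|\phi_j-1|\dx\le c(J)\Lambda^{-1/q}$ for all $j\ge J$.

If $u$, and hence $\phi$, is continuous on an open set $O\subset\Omega$, then $\phi_j\to\phi$ in $O$. By Fatou's lemma and \eqref{phi},
\[
|O|=\int_O(1-\phi)\dx+\int_O\phi\dx\le c(J)\Lambda^{-1/q}+c\eps_J^{1/p}.
\]
This is less than $\eps$ if we choose first $J$ and then $\Lambda$ large.\qed

\subsection{Proof of Theorem \ref{ce2}}
It suffices to treat $n=N$ and $\Omega=B_1$. Indeed, by Fubini's theorem, an example on $B_1$ gives one on $B_1\times(0,1)^{n-N}$ that is independent of the additional variables.

Let $\mathcal W:=W^{1,q}(B_1,\SN)$, and let $\varpi$ be the volume form of $\SN$. The distributional Jacobian of $w\in\mathcal W$ is defined by
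\[
\langle Jw,\phi\rangle:=\int_{B_1}w^*\varpi\wedge d\phi,\qquad\phi\in C_c^\infty(B_1).
\]
We need three facts.

(i) \emph{$J$ is sequentially weakly continuous on $\mathcal W$.} The coefficients of $w^*\varpi$ are sums of products of a component of $w$ and a minor of $Dw$ of order $N-1$. Since $q>N-1$, along a weakly convergent sequence these minors converge weakly in $L^{q/(N-1)}$. The components converge strongly in every Lebesgue space with finite exponent.

(ii) \emph{If $w_1,w_2\in\mathcal W$ and $|w_1-w_2|\le1$ a.e.\ in an open set $O$, then $Jw_1=Jw_2$ in $O$.} On $\{(y_1,y_2)\in\SN\times\SN:y_1\ne-y_2\}$, the two projections $\pi_1,\pi_2$ are smoothly homotopic. Hence there is a smooth, compactly supported $(N-2)$-form $\vartheta$ on $\R^{2N}$ such that $\pi_1^*\varpi-\pi_2^*\varpi=d\vartheta$ on a neighbourhood of $\{|y_1-y_2|\le1\}$ in $\SN\times\SN$. With $w:=(w_1,w_2)$ and $\phi\in C_c^\infty(O)$, we get
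\[
\langle Jw_1-Jw_2,\phi\rangle=\int_Ow^*d\vartheta\wedge d\phi .
\]
The last integral vanishes for smooth $\R^{2N}$-valued maps by Stokes' theorem, and hence for $w$ by mollification.

(iii) \emph{There is $g\in\mathcal W$ such that $Jg$ vanishes on no ball.} Take $\eta\in C_c^\infty(B_1,[0,1])$ with $\eta=1$ in $B_{3/4}$, and set
\[
v(x):=\eta(x)\big(x_1,\dots,x_{N-1},x_N^2-\tfrac14\big)+(1-\eta(x))e_N .
\]
The only zeros of $v$ are $\pm e_N/2$, and they are non-degenerate. So the dipole $v/|v|$ belongs to $\mathcal W$, because $q<N$. It is constant near $\partial B_1$, and its Jacobian is non-zero, since it has degree $\pm1$ around each zero.

Let $\mathcal R\subset\mathcal W$ be the set of maps that are locally Lipschitz outside a finite set, and let $\overline{\mathcal R}$ be its strong closure. For a ball $B\subset B_1$, the set $\{w\in\overline{\mathcal R}:Jw\ne0\text{ in }B\}$ is open in $\overline{\mathcal R}$ by (i). It is also dense. To see this, let $w\in\mathcal R$ be Lipschitz near $x_0\in B$. In $B_{2\rr}(x_0)$ replace $w(x)$ by
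\[
w\Big(x_0+2(|x-x_0|-\rr)_+\frac{x-x_0}{|x-x_0|}\Big),
\]
which is constant in $B_\rr(x_0)$, and then insert in $B_\rr(x_0)$ a rescaled dipole, rotated in the target. This changes $w$ by $O(\rr^{(N-q)/q})$ in $W^{1,q}$. Baire's theorem, applied to the balls with rational centre and radius, gives $g$.

By (i) and the direct method, $\mathcal P(\cdot,B_1)$ has a minimizer $u$ in $\{w\in\mathcal W:Jw=Jg\}$. By (ii), this class contains every $w\in\mathcal W$ with $\|w-u\|_{L^\infty}\le1$. So $u$ is an $L^\infty$-local minimizer, with $d_0=1$. If $u$ had essential oscillation less than one on a ball, then (ii), with $w_2$ constant, would give $Jg=Ju=0$ there, contradicting (iii). Finally, let $p\ge2$ and $\varphi\in\mathcal T$. The energy of $(u+t\varphi)/|u+t\varphi|$ is a $C^2$ function of $t$ near $0$, with a local minimum at $0$. This gives \eqref{EL} and \eqref{stab}.\qed

\end{document}
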